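\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\slope}{sl}

\title[Six colors on every $K_5$]{$O(\sqrt n)$ colors suffice to put six colors on every $K_5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(n,p,q)$ be the least number of colors in an edge-coloring of $K_n$ in which every $p$ vertices span at least $q$ colors. We prove that $f(n,5,6)=\Theta(n^{1/2})$, removing the factor $2^{O(\sqrt{\log n}\log\log n)}$ from an upper bound of Cameron. The same coloring gives $f(n,4,4)=\Theta(n^{1/2})$, which sharpens a theorem of Mubayi. We also raise the lower bound on $f(n,5,6)$ by a factor of $\sqrt3$.
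\end{abstract}

\maketitle

\section{Introduction}

An edge-coloring of the complete graph $K_n$ is a \emph{$(p,q)$-coloring} if at least $q$ colors appear on each copy of $K_p$. We write $f(n,p,q)$ for the smallest number of colors in such a coloring.

This function goes back to Erd\H{o}s and Shelah. Erd\H{o}s and Gy\'arf\'as \cite{EG} began its systematic study. Their general upper bound, proved with the Local Lemma, gives $f(n,4,4)=O(n^{2/3})$ and $f(n,5,6)=O(n^{3/5})$, and they showed that $f(n,4,4)\ge n^{1/2}-1$. The general bound has since been lowered by a power of $\log n$ in most cases \cite{BDLP}. In the two cases above, explicit constructions do much better. Mubayi \cite{Mub} proved that $f(n,4,4)\le n^{1/2}2^{O(\sqrt{\log n})}$, and Cameron \cite{Cam} proved that
\[
\left(\frac56 n-\frac{95}{144}\right)^{1/2}\le f(n,5,6)\le n^{1/2}\,2^{O(\sqrt{\log n}\log\log n)}.
\]
To our knowledge these are the best previous bounds. Related constructions for other parameters appear in \cite{CH1,CH2}. We determine the order of magnitude of both functions.

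\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for all $n\ge5$,
\[
\left(\frac52 n\right)^{1/2}-6\le f(n,5,6)\le Cn^{1/2}.
\]
The upper bound is attained by a coloring that is also a $(4,4)$-coloring. Hence $f(n,5,6)$ and $f(n,4,4)$ are both $\Theta(n^{1/2})$.
\end{theorem}

Our coloring involves random choices, so it is not explicit. The constant $C$ is very large, and we do not know whether $f(n,5,6)/n^{1/2}$ converges.

Cameron derived the earlier lower bound from the inequality $f(n,4,5)\ge\frac56(n-1)$, which is asymptotically tight \cite{BCDP}. We count triangles instead. The next lemma gives $(t+6)^2\ge\frac52n$ for $t=f(n,5,6)$, which is the lower bound in Theorem~\ref{main}.

\begin{lemma}
If $n\ge5$ and $K_n$ has a $(5,6)$-coloring with $t$ colors, then $t^2+\frac{23}2t\ge\frac52(n-1)$.
\end{lemma}

\begin{proof}
On five vertices, no two colors can cover seven edges. Call two adjacent edges of the same color a \emph{cherry}. By convexity there are at least $\binom n2\left(\frac{n-1}t-1\right)$ cherries.

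Each edge lies in at most two monochromatic triangles, so these triangles contain at most $2\binom n2$ cherries. If a $K_4$ has at most two colors, then no edge leaving it has one of those colors. So the center of a cherry in such a $K_4$ has degree $d\le3$ in the color of the cherry. Since $\binom d2\le d$ for $d\le 3$, there are at most $2\binom n2$ such cherries. Let $\mathcal T$ be the set of triangles that have exactly two colors and lie in no two-colored $K_4$. Each of them contains exactly one cherry, so
\[
|\mathcal T|\ge\binom n2\left(\frac{n-1}t-5\right).
\]

Assign to each $T\in\mathcal T$ the three pairs $(e,\Pi)$, where $e$ is an edge of $T$ and $\Pi$ is the set of colors on $T$. At most $(t-1)\binom n2$ pairs are available. Suppose that $T$ shares a pair with each of two other members of $\mathcal T$. Then the three triangles form either a two-colored $K_4$ or seven edges in two colors on five vertices, and neither is possible. So $\mathcal T$ splits into single triangles with three pairs and couples of triangles with five pairs, and these sets of pairs are disjoint. Hence $\frac52|\mathcal T|\le(t-1)\binom n2$, and the lemma follows.
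\end{proof}

For the upper bound we start from the two ingredients used in \cite{Cam}. One is the coloring of Conlon, Fox, Lee, and Sudakov (CFLS) \cite{CFLS}, with the signs added by Cameron and Heath \cite{CH1}. The other is Mubayi's algebraic coloring of a finite plane \cite{Mub}. Taking their product multiplies the numbers of colors, which causes the loss in the earlier bound. We instead divide the edges into levels and use a separate, smaller plane at each level. We also truncate the CFLS coloring so that its cost at level $i$ depends only on $i$. The numbers of colors at the successive levels then decay geometrically.

The price is that different planes have no algebraic relation to one another, so a set that is degenerate in one plane may be badly colored by another. We repair this by placing the vertices in the planes at random and offering each edge a bounded number of colors. That step borrows the idea of two-choice hashing \cite{ABKU,PR}.

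Section~\ref{construction} describes the coloring and counts its colors. Sections~\ref{cfls} and~\ref{algebraic} list the configurations that it avoids and deduce the theorem, with no computer search. Two probabilistic lemmas are proved in the appendix.

\section{The Construction}\label{construction}

Logarithms are to base $2$. Throughout, $K$ is a sufficiently large absolute constant, $L=2^{128}$, and $n=L^{2k}$ with $k$ sufficiently large. Since $f$ is monotone in $n$, it is enough to treat these values of $n$.

\subsection{The Truncated CFLS Coloring}

The vertices are the binary strings of length $256k$, in lexicographic order. We cut each vertex $x$ into $k$ blocks $x^{(1)},\dots,x^{(k)}$ of length $256$. The first halves of the blocks together form the \emph{column} $\col(x)$. The second halves, read in order as a binary integer, form the \emph{row} $\row(x)$. An edge is \emph{vertical} if its ends have the same column.

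For $0\le i\le k$, an \emph{$i$-box} is the set of all vertices with a given sequence of first $i$ blocks. It meets $L^{k-i}$ columns, and its rows are $L^{k-i}$ consecutive integers. Two different $i$-boxes in the same $(i-1)$-box are \emph{siblings}. The \emph{level} of an edge $xy$ is the least $i$ with $x^{(i)}\ne y^{(i)}$. Thus an edge of level $i$ joins two sibling $i$-boxes. The $(i-1)$-box containing it meets
\[
m_i=L^{k-i+1}
\]
columns.

For blocks $P$ and $Q$, put $\delta(P,Q)=0$ if $P=Q$. Otherwise let $t$ be the first position at which they differ, and put $\delta(P,Q)=t$ if $P<Q$ and $\delta(P,Q)=-t$ if $P>Q$. For an edge $xy$ of level $i$ with $x<y$, the color $\varphi(xy)$ records:
\begin{itemize}
\item the level $i$ and the blocks $x^{(i)}$ and $y^{(i)}$;
\item whether $xy$ is vertical;
\item the first $\lfloor i/4\rfloor$ blocks, which are common to $x$ and $y$;
\item the values $\delta(x^{(t)},y^{(t)})$ for $i<t\le\min(4i,k)$.
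\end{itemize}
The number of colors on edges of level $i$ is at most
\begin{equation}\label{phicount}
2L^4\cdot2^{64i}\cdot513^{3i}\le 2L^4\,2^{92i}.
\end{equation}

\subsection{The Layered Algebraic Coloring}

For $1\le i\le k$, choose a prime $q_i$ with $2^{32i}m_i\le q_i\le2^{32i+1}m_i$. Then
\begin{equation}\label{qsize}
n^{1/8}\le q_i\le 2L\,2^{-96i}n^{1/2}\le n.
\end{equation}
Let $U_i=\{0,3,6,\dots,3\lfloor q_i/3\rfloor-3\}\subseteq\F_{q_i}$. No two elements of $U_i$ differ by $\pm1$ or $\pm2$.

For each $i$-box $B$, choose a uniformly random injection $\pi_B$ from the columns meeting $B$ to $U_i$, and a uniformly random function $u_B$ from those columns to $\F_{q_i}$. All these choices, over all boxes and levels, are independent. We call them the \emph{embedding}. The \emph{$i$-point} of $x\in B$ is
\[
(x_1,x_2)=\bigl(\pi_B(\col(x)),\ \row(x)+u_B(\col(x))\bigr)\in\F_{q_i}^2.
\]
The level to which the coordinates refer will always be clear. Distinct vertices of $B$ have distinct $i$-points, and their first coordinates agree exactly when their columns do. Since $|U_i|-m_i\ge q_i/4$, for any $s$ distinct pairs $(B,c)$ of an $i$-box and a column meeting it,
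\begin{equation}\label{spread}
\Pr\bigl[\text{the $s$ pairs $(\pi_B(c),u_B(c))$ take prescribed values}\bigr]\le(4/q_i^2)^s.
\end{equation}

For an edge $xy$ of level $i$ and bits $\mu,\nu\in\{0,1\}$, use the $i$-points to define
\[
\chi_{\mu\nu}(x,y)=(x_1+\mu)(y_1+\nu)+x_2+y_2=\chi_{\nu\mu}(y,x).
\]
Up to a change of sign, $\chi_{00}$ is the algebraic coloring of \cite{Mub}.

\subsection{Combining the Constructions}

The remaining data will be chosen in Section~\ref{algebraic}. Here we only give their ranges.

Each ordered pair $(x,y)$ forming an edge of level $i$ receives a bit $\mu(x,y)$ and a label $\lambda(x,y)\in\{1,\dots,K+9i\}$. For $x<y$, put $\chi(xy)=\chi_{\mu(x,y)\mu(y,x)}(x,y)$ and
\[
\C_0(xy)=\bigl(\varphi(xy),\ \mu(x,y),\ \mu(y,x),\ \lambda(x,y),\ \lambda(y,x),\ \chi(xy)\bigr).
\]

Next, each $(i-1)$-box $D$ receives two permutations $\rho_{D,0}$ and $\rho_{D,1}$ of $\F_{q_i}$. Each edge $e$ of level $i$ in $D$ receives a bit $\zeta(e)$, a label $\sigma(e)$ from a set of size at most $(iL^2)^K$, and a label $\tau(e)\in\{1,\dots,2Ki+1\}$. The final color $\C(e)$ is obtained from $\C_0(e)$ by replacing $\chi(e)$ with $\rho_{D,\zeta(e)}(\chi(e))$ and appending $\zeta(e)$, $\sigma(e)$ and $\tau(e)$.

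The coloring $\C$ refines $\varphi$. Moreover, \emph{two edges of level $i$ in the same $(i-1)$-box that have the same color under $\C$ also have the same color under $\C_0$}. In particular this applies to adjacent edges of the same color. We use this observation without further comment.

By \eqref{phicount} and \eqref{qsize}, the total number of colors in $\C$ is
\begin{equation}\label{count}
O\Bigl(\sum_{i=1}^k i^{K+3}\,2^{92i}\,2^{-96i}\,n^{1/2}\Bigr)=O(n^{1/2}).
\end{equation}

\section{Configurations Avoided by the Truncated CFLS Coloring}\label{cfls}

The arguments in this section adapt those of \cite{CH1,Cam}. The new point is that the truncation does no harm.

\begin{lemma}\label{cherry}
Let $a,x,y$ be distinct, and suppose that $\varphi(ax)=\varphi(ay)$ is a color of level $i$. Then $x$ and $y$ lie in the same $i$-box, and $a$ is smaller than both or larger than both. In particular, no triangle is monochromatic.
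\end{lemma}

\begin{proof}
The three vertices share their first $i-1$ blocks, and $\{a^{(i)},x^{(i)}\}=\{a^{(i)},y^{(i)}\}$. So $x^{(i)}=y^{(i)}$, and the level of $xy$ is greater than $i$.
\end{proof}

\begin{lemma}\label{reuse}
Let $A$ and $B$ be sibling boxes, and let $a,a'\in A$ and $x,y,z\in B$ be distinct.
\begin{enumerate}
\item[(a)] If $\C(aa')=\C(xy)$, then at least three colors appear between $\{a,a'\}$ and $\{x,y\}$.
\item[(b)] If $\C(aa')=\C(yz)$ and $\C(xy)=\C(xz)$, then at least four colors appear between $\{a,a'\}$ and $\{x,y,z\}$.
\item[(c)] If $\C(aa')=\C(xy)=\C(xz)$ and at most three colors appear between $\{a,a'\}$ and $\{x,y,z\}$, then $\C(ay)=\C(az)$ and $\C(a'y)=\C(a'z)$.
\end{enumerate}
Part (a) does not require the vertex $z$.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be $h$-boxes, and let $i>h$ be the level of $aa'$. In each part, $\varphi(aa')$ also appears in $B$. So $A$ and $B$ share their first $\lfloor i/4\rfloor$ blocks, and therefore $i<4h$. It follows that the color of an edge $vw$ with $v\in A$ and $w\in B$ determines
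\[
d(vw)=\delta(v^{(i)},w^{(i)}).
\]
Put $P=a^{(i)}$, $Q=a'^{(i)}$ and $d_0=\delta(P,Q)\ne0$.

(a) We have $\{x^{(i)},y^{(i)}\}=\{P,Q\}$, so $d$ takes the three values $0,d_0,-d_0$.

(b) As in (a), the values $0,d_0,-d_0$ appear between $\{a,a'\}$ and $\{y,z\}$. Let $g$ be the level of $xy$. By Lemma~\ref{cherry} we have $h<g<i<4g$, and $xy$ and $xz$ are oriented alike. Hence $\delta(x^{(i)},P)=\delta(x^{(i)},Q)$. This common value is nonzero since $P\ne Q$. If $t$ is its absolute value, then $P$ and $Q$ agree in their first $t$ bits, so $0<t<|d_0|$. As $|d(ax)|=t$, the edge $ax$ has a fourth color.

(c) Exchanging $a$ and $a'$ if necessary, we have $x^{(i)}=P$ and $y^{(i)}=z^{(i)}=Q$. Then $d(ay)=d(az)=d_0$, $d(a'y)=d(a'z)=0$ and $d(a'x)=-d_0$. With only three colors, each of these values corresponds to a single color.
\end{proof}

\section{Configurations Avoided by the Algebraic Coloring}\label{algebraic}

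\subsection{Basic configurations}

For vertices $x,y$ in different columns of a $j$-box, let $\slope(x,y)=(y_2-x_2)/(y_1-x_1)$ be the slope between their $j$-points. A \emph{$j$-line}, or simply a \emph{line}, is the set of vertices of one $j$-box whose $j$-points lie on a given non-vertical line of $\F_{q_j}^2$. A line has at most one vertex in each column. For each $j$, two vertices lie on at most one $j$-line.

The next lemma holds for all choices of the data. It is a version of the basic properties of the algebraic coloring in \cite{Mub,Cam}.

\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}
\item[(a)] If $x\ne y$ and $\C(ax)=\C(ay)$ is a color of level $i$, then $xy$ is not vertical and, for the $i$-points, $\slope(x,y)=-(a_1+\mu(a,x))$. So every monochromatic neighborhood is contained in a line.
\item[(b)] Every triangle with a vertical edge is rainbow.
\item[(c)] Let $A$ and $B$ be sibling boxes, and let $a,a'\in A$ and $x,y\in B$ be distinct. If $\C(ax)=\C(ay)$ and $\C(a'x)=\C(a'y)$, then $aa'$ is vertical and $\mu(a,x)=\mu(a',x)$. In particular, these four edges do not all have the same color.
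\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{cherry}, $x$ and $y$ are in the same $i$-box, and $\mu(a,x)=\mu(a,y)$ and $\mu(x,a)=\mu(y,a)$. So $\chi(ax)=\chi(ay)$ reads
\[
(a_1+\mu(a,x))(x_1-y_1)+x_2-y_2=0.
\]
Since the two points are distinct, $x_1\ne y_1$.

(b) Let $xy$ be a vertical edge of the triangle $xyz$. By (a), $\C(zx)\ne\C(zy)$. If $\C(xy)=\C(xz)$, then $xz$ is vertical. Then $yz$ is vertical too, contrary to (a). Similarly $\C(xy)\ne\C(yz)$.

(c) By (a), $a_1+\mu(a,x)=a_1'+\mu(a',x)$. No two elements of $U_i$ differ by $1$, so $a_1=a_1'$ and the bits agree. Finally, $\C(xa)\ne\C(xa')$ by (a).
\end{proof}

We also need the equations of an alternating $C_4$. Let $a,a'$ lie in one $i$-box and $b,b'$ in a sibling, and suppose that
\begin{equation}\label{alt}
\chi_{\mu\nu}(a,b)=\chi_{\mu\nu}(a',b')\quad\text{and}\quad\chi_{\mu'\nu'}(a,b')=\chi_{\mu'\nu'}(a',b).
\end{equation}
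Adding and subtracting these equations gives
\begin{align}
(a_1-a_1')(b_1+b_1'+\nu+\nu')+(\mu-\mu')(b_1-b_1')+2(a_2-a_2')&=0,\label{sum}\\
(b_1-b_1')(a_1+a_1'+\mu+\mu')+(\nu-\nu')(a_1-a_1')+2(b_2-b_2')&=0.\label{diff}
\end{align}
The case in which all bits vanish appears in \cite{Cam}.

\subsection{Special triangles}

Three vertices in different columns of a $j$-box form a \emph{$j$-special} triangle if they can be named $x,y,z$ so that their $j$-points satisfy
\begin{equation}\label{special}
\bigl(\slope(x,y)-\slope(x,z)\bigr)(y_1+z_1-2x_1+\epsilon)=\epsilon'(y_1-z_1)
\end{equation}
for some $\epsilon,\epsilon'\in\{0,\pm1\}$. A triangle is \emph{special} if it is $j$-special for some $j$. Taking $\epsilon'=0$ shows that every triangle on a line is special.

We will make all special triangles rainbow with the following lemma, which is proved in Appendix~\ref{appendix}.

\begin{lemma}\label{choices}
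Let $q$ be a prime with $n^{1/8}\le q\le n$. Let $\Gamma$ be a graph with maximum degree at most $q/128$ and at most $n^2$ vertices, called items. Each item $e$ has a key $\kappa(e)$ and an offset $\omega(e)\in\F_q$. Suppose that the neighbors of any one item with any one key have at most $\log n$ different offsets.

Give each key $c$ a random pair $(g_0(c),g_1(c))\in\F_q^2$, in such a way that for every $s$, any $s$ keys receive prescribed pairs with probability at most $(8/q^2)^s$. For $\mu\in\{0,1\}$, put $\eta_\mu(e)=g_\mu(\kappa(e))+\omega(e)$, and call adjacent items $e,f$ \emph{$\mu$-rivals} if $\eta_\mu(e)=\eta_\mu(f)$.

Then, with probability at least $1-n^{-10}$, there are an ordering of the items and bits $\mu(e)$ such that, for each $e$, the $\mu(e)$-rivals of $e$ that come after $e$ have fewer than $K$ different keys.
\end{lemma}

\begin{lemma}\label{rainbow}
With probability $1-o(1)$ over the embedding, $\mu$ and $\lambda$ can be chosen so that every special triangle is rainbow under $\C_0$, and hence under $\C$.
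\end{lemma}

\begin{proof}
Call three vertices in different columns of a $j$-box a \emph{$j$-progression} if, for some naming, $y_1+z_1-2x_1\in\{0,\pm1\}$. Given two vertices of a $j$-progression, there are at most $9$ possible columns for the third.

Given two vertices and the column of a third, at most $54$ choices of the third vertex give a $j$-special triangle that is not a $j$-progression. Indeed, there are $6\cdot9$ choices of the naming and of $\epsilon,\epsilon'$. For each of them, \eqref{special} fixes the value of $\slope(x,y)-\slope(x,z)$, which is a nonconstant affine function of each of $x_2$, $y_2$ and $z_2$.

Fix an $i$-box $B$ and a vertex $a$ in a sibling of $B$. We will choose $\mu(a,b)$ and $\lambda(a,b)$ for all $b\in B$. Condition on the embedding at all levels below $i$, and on the $i$-point of $a$. Join $b,b'\in B$ in a graph $\Gamma$ if, for some $j<i$, the triangle $abb'$ is $j$-special but is not a $j$-progression. Each $b$ has at most $54i\le\log n$ neighbors in each column, and at most $54im_i\le q_i/128$ neighbors in all.

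Apply Lemma~\ref{choices} with columns as keys, rows as offsets, and
\[
g_\mu(c)=u_B(c)+(a_1+\mu)\pi_B(c).
\]
The pair $(g_0(c),g_1(c))$ determines $(\pi_B(c),u_B(c))$, so the hypothesis on probabilities follows from \eqref{spread}. Here
\[
\eta_\mu(b)=(a_1+\mu)b_1+b_2,
\]
which is injective on each column of $B$. With probability at least $1-n^{-10}$ we obtain an ordering of $B$ and bits, which we take as the bits $\mu(a,b)$.

Say that $b$ and $b'$ \emph{clash} if $abb'$ is special, $\mu(a,b)=\mu(a,b')=\mu$, and $\eta_\mu(b)=\eta_\mu(b')$. A vertex $b$ clashes with at most one vertex in each column. So it clashes with fewer than $K$ later neighbors in $\Gamma$, and with at most $9i$ further later vertices, which arise from progressions. Coloring greedily in reverse order gives labels $\lambda(a,b)\in\{1,\dots,K+9i\}$ that differ on every clashing pair.

There are at most $n^2$ pairs $(a,B)$, so with probability $1-o(1)$ this succeeds for all of them. Suppose now that $abb'$ is special and $\C_0(ab)=\C_0(ab')$. By Lemma~\ref{cherry}, $b$ and $b'$ lie in one sibling of the box of $a$ at the level of this color. Equality of the bits and of $\chi$ shows that they clash. But $\lambda(a,b)=\lambda(a,b')$, a contradiction.
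\end{proof}

From now on $\mu$ and $\lambda$ are chosen as in Lemma~\ref{rainbow}. In particular, $\C_0$ and $\C$ are proper edge-colorings on every line.

\subsection{Configurations containing a two-colored $K_{2,3}$}

\begin{lemma}\label{k23}
Let $A$ and $B$ be sibling boxes, and let $a,a'\in A$ and $x,y,z\in B$ be distinct. If at most two colors of $\C$ appear between $\{a,a'\}$ and $\{x,y,z\}$, then $xyz$ is rainbow.
\end{lemma}

\begin{proof}
By Lemma~\ref{basic}(b) we may assume that $xyz$ has no vertical edge. If $a$ or $a'$ sends a single color to $x,y,z$, then the triangle lies on a line and is rainbow. So assume that each of them sends both colors, which we call $1$ and $2$.

The \emph{type} of $w\in\{x,y,z\}$ is $(\C(aw),\C(a'w))$. By Lemma~\ref{basic}(c), with $A$ and $B$ exchanged, at most one of the three types has equal entries. Up to symmetry, $y$ has type $(1,2)$, $z$ has type $(2,1)$, and $x$ has type $(1,2)$ or $(1,1)$.

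Let $\mu,\nu$ be the bits of color $1$, and let $\mu',\nu'$ be those of color $2$. In each pair, the first bit belongs to the end in $A$. Then \eqref{alt} holds with $b=y$ and $b'=z$, so
\begin{equation}\label{k23eq}
(a_1-a_1')(y_1+z_1+\nu+\nu')+(\mu-\mu')(y_1-z_1)+2(a_2-a_2')=0.
\end{equation}

If $x$ has type $(1,2)$, then Lemma~\ref{basic}(c) gives $a_1=a_1'$ and $\mu=\mu'$. Now \eqref{k23eq} gives $a_2=a_2'$, which is impossible.

If $x$ has type $(1,1)$, then Lemma~\ref{basic}(a) gives
\[
a_2-a_2'=-(x_1+\nu)(a_1-a_1'),\qquad \slope(x,y)-\slope(x,z)=-(a_1-a_1').
\]
Substituting in \eqref{k23eq}, we obtain \eqref{special} with $\epsilon=\nu'-\nu$ and $\epsilon'=\mu-\mu'$. So $xyz$ is special, and therefore rainbow.
\end{proof}

\subsection{Configurations containing an alternating $C_4$}

It remains to remove alternating $4$-cycles from the lines. There are two kinds, according to whether the two colors have the same level.

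Let $A$ and $B$ be sibling $i$-boxes, and let $\Lambda$ be a $j$-line with $j<i$. Define a graph $H(\Lambda,A,B)$ whose vertices are the edges $ab$ with $a\in\Lambda\cap A$ and $b\in\Lambda\cap B$. Two disjoint edges $ab$ and $a'b'$ are adjacent if \eqref{alt} holds for some bits $\mu,\nu,\mu',\nu'$. The following lemma is proved in Appendix~\ref{appendix}.

\begin{lemma}\label{degenerate}
With probability $1-o(1)$ over the embedding, every graph $H(\Lambda,A,B)$ is $K$-degenerate.
\end{lemma}

For the second kind, call two edges of level $i$ in different $(i-1)$-boxes \emph{partners} if their four ends lie on a line and the edges can be named $wx$ and $zy$ so that $\C_0(wz)=\C_0(xy)$.

\begin{lemma}\label{partners}
With probability $1-o(1)$ over the embedding, for every $i$, each edge of level $i$ has at most $q_i/128$ partners.
\end{lemma}

\begin{proof}
Fix an edge $wx$ of level $i$, and fix $j<h<i$. We count the partners $zy$ for which the line is a $j$-line and $wz$ has level $h$. Every partner arises from some such $j$ and $h$.

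Condition on the embedding at levels below $h$. Let $\Lambda$ be the $j$-line through $w$ and $x$, if there is one. Let $Y$ be the set of $y\in\Lambda$ for which $wy$ has level $h$. Then $|Y|\le m_h$, and each $(i-1)$-box contains at most $m_i$ vertices of $Y$. The vertices of $Y$ lie in different columns, and outside the $h$-box of $w$ and $x$. So, given the $h$-points of $w$ and $x$ and all first coordinates, the second coordinates of the $h$-points of $Y$ are independent and uniform.

Reveal these coordinates one at a time. Call $y\in Y$ a \emph{hit} if some earlier $z\in Y$ in the same $(i-1)$-box satisfies
\[
\chi_{\mu\nu}(w,z)=\chi_{\mu\nu}(x,y)\quad\text{or}\quad\chi_{\mu\nu}(w,y)=\chi_{\mu\nu}(x,z)
\]
for some bits $\mu,\nu$. Given the past, $y$ is a hit with probability at most $8m_i/q_h$. Put $r=\lceil q_i/(256i^2)\rceil$, so that $r\ge2m_i$ and $r\ge n^{1/9}$. The probability of at least $r$ hits is at most
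\[
\binom{m_h}{r}\left(\frac{8m_i}{q_h}\right)^r\le\left(\frac{m_i}r\right)^r\le2^{-r}.
\]
So with probability $1-o(1)$ there are fewer than $r$ hits for every choice of $wx$, $j$ and $h$.

Each partner being counted contains a hit. Since $\C_0$ is proper on $\Lambda$, either end of such a partner determines the other once we know whether it is $z$ or $y$. So there are at most $2(r-1)\le q_i/(128i^2)$ such partners. Summing over $j$ and $h$ finishes the proof.
\end{proof}

Fix an embedding for which the conclusions of Lemmas~\ref{rainbow}, \ref{degenerate} and~\ref{partners} all hold. This fixes $\C_0$.

\begin{lemma}\label{noalt}
We can choose $\rho$, $\zeta$, $\sigma$ and $\tau$ so that no line contains distinct vertices $w,x,y,z$ with $\C(wx)=\C(yz)$ and $\C(wz)=\C(xy)$.
\end{lemma}

\begin{proof}
We make the choices separately for each level $i$.

An edge of level $i$ is a vertex of at most $i$ of the graphs $H(\Lambda,A,B)$. Each of these graphs has an orientation with outdegree at most $K$, so their union has one with outdegree at most $Ki$. The union is therefore $2Ki$-degenerate. Let $\tau$ be a proper coloring of it with $2Ki+1$ colors.

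Next choose the permutations $\rho_{D,0},\rho_{D,1}$ independently and uniformly. We apply Lemma~\ref{choices} to the graph of partners on the edges of level $i$. An edge $e$ in the $(i-1)$-box $D$ has key $(D,\chi(e))$ and offset $0$, and $g_\mu(D,\gamma)=\rho_{D,\mu}(\gamma)$. A random permutation of $\F_q$ takes prescribed values at $s$ points with probability at most $(q-s)!/q!\le(\mathrm e/q)^s$. As $\mathrm e^2<8$, the lemma applies. Fix permutations and an ordering for which its conclusion holds, and call the resulting bits $\zeta(e)$.

The later $\zeta(e)$-rivals of $e$ lie in fewer than $K$ different $(i-1)$-boxes, none of which contains $e$. For each of these boxes, pick an index $t<i$ at which its block differs from the $t$th block $P_t$ of the ends of $e$. Let $\sigma(e)$ be the set of the resulting pairs $(t,P_t)$. There are at most $(iL^2)^K$ possible sets.

We claim that partners $e$ and $f$ have different colors under $\C$. Otherwise $\zeta(e)=\zeta(f)$, and $e$ and $f$ are $\zeta(e)$-rivals. If $e$ comes first, then $\sigma(e)$ contains a pair that disagrees with the blocks of $f$. Every pair in $\sigma(f)$ agrees with those blocks. So $\sigma(e)\ne\sigma(f)$, which proves the claim.

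Now suppose that $w,x,y,z$ are as in the statement, on a line $\Lambda$. Let $wx$ have level $i$ and $wz$ have level $h$. By symmetry we may assume $h\le i$. All four vertices lie in one $(h-1)$-box, so $\C_0(wz)=\C_0(xy)$.

If $h<i$, then $wx$ and $zy$ are partners of the same color, a contradiction. If $h=i$, then also $\C_0(wx)=\C_0(yz)$. Since $\{w^{(i)},x^{(i)}\}=\{y^{(i)},z^{(i)}\}$ and $w^{(i)}\ne z^{(i)}$, the vertices $w,y$ lie in one $i$-box $A$ and $x,z$ lie in a sibling $B$. Then $wx$ and $yz$ are adjacent in $H(\Lambda,A,B)$. So $\tau(wx)\ne\tau(yz)$, again a contradiction.
\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{main}}

By \eqref{count}, it is enough to show that $\C$ is both a $(4,4)$-coloring and a $(5,6)$-coloring.

We first note that three vertices on a line span three colors, and that four vertices on a line span at least five. The first fact is Lemma~\ref{rainbow}. For the second, a properly colored $K_4$ with at most four colors has two monochromatic perfect matchings, and Lemma~\ref{noalt} excludes this.

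Let $S$ be a set of four or five vertices, and let $h$ be the least level of an edge in $S$. The $h$-boxes divide $S$ into at least two parts. The color of an edge between two parts identifies those parts, and it appears inside no part. In particular, if $\{v\}$ is a part, then no color on an edge from $v$ to $S\setminus\{v\}$ appears inside $S\setminus\{v\}$.

\emph{Four vertices.} Suppose that $\{v\}$ is a part. The triangle $S\setminus\{v\}$ has at least two colors by Lemma~\ref{cherry}, so we are done if $v$ sends it two colors. If $v$ sends only one, then the triangle lies on a line and has three colors.

Otherwise the parts are $\{a,a'\}$ and $\{x,y\}$. If $\C(aa')\ne\C(xy)$, then Lemma~\ref{basic}(c) supplies two more colors. If $\C(aa')=\C(xy)$, then Lemma~\ref{reuse}(a) supplies three more. So $\C$ is a $(4,4)$-coloring.

\emph{Five vertices.} Suppose that $\{v\}$ is a part. The set $S\setminus\{v\}$ spans at least four colors, so we are done if $v$ sends it two colors. If $v$ sends only one, then $S\setminus\{v\}$ lies on a line and spans at least five.

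Otherwise the parts are $\{a,a'\}$ and $\{x,y,z\}$. Let $I$ be the number of colors inside the parts, and let $J$ be the number between them. We need $I+J\ge6$.

Suppose first that $xyz$ is rainbow. If $\C(aa')$ does not appear on it, then $I=4$, and $J\ge2$ by Lemma~\ref{basic}(c). If it does appear, then $I=3$, and $J\ge3$ by Lemma~\ref{reuse}(a).

Suppose finally that $\C(xy)=\C(xz)\ne\C(yz)$. There are three cases.
\begin{itemize}
\item If $\C(aa')$ does not appear on $xyz$, then $I=3$, and $J\ge3$ by Lemma~\ref{k23}.
\item If $\C(aa')=\C(yz)$, then $I=2$, and $J\ge4$ by Lemma~\ref{reuse}(b).
\item If $\C(aa')=\C(xy)$, then $I=2$. Suppose that $J\le3$. By Lemmas~\ref{reuse}(c) and~\ref{basic}(c), the edge $aa'$ is vertical. Then $xy$ is vertical as well, so $xyz$ is rainbow by Lemma~\ref{basic}(b). This contradiction shows that $J\ge4$.
\end{itemize}
So $\C$ is a $(5,6)$-coloring. \qed

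\appendix

\section{Proofs of the probabilistic lemmas}\label{appendix}

The two proofs have the same shape. If the conclusion fails, we grow a maximal tree inside a dense obstruction. A large tree is unlikely because its branching is subcritical. A small one is unlikely because it forces too many equations. Throughout, $\ell=\lceil20\log n\rceil$.

\begin{proof}[Proof of Lemma~\ref{choices}]
Build the ordering greedily. At each step, look for a remaining item $e$ and a bit $\mu$ such that the remaining $\mu$-rivals of $e$ have fewer than $K$ keys. Place $e$ next and put $\mu(e)=\mu$. If this process gets stuck, there is a nonempty set $S$ of items such that, for every $e\in S$ and both values of $\mu$, the $\mu$-rivals of $e$ in $S$ have at least $K$ keys.

Let $T\subseteq S$ be maximal among the sets of items with distinct keys that are connected under rivalry, where both kinds of rivalry are allowed. Put $\Delta=q/128$. Counting rooted plane trees shows that $\Gamma$ has at most $n^2(4\Delta)^{s-1}$ subtrees with $s$ items.

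If $|T|\ge\ell$, then there is a tree of rivals on $\ell$ items with distinct keys. Fix such a tree in $\Gamma$ and a bit for each of its edges. The $\ell-1$ rivalries are linearly independent equations in the $2\ell$ values of $g_0$ and $g_1$ on these keys. They therefore hold with probability at most $8^\ell q^{-(\ell-1)}$. So this case has probability at most
\[
n^2(8\Delta)^{\ell-1}8^\ell q^{-(\ell-1)}=8n^22^{1-\ell}\le16n^{-18}.
\]

Now suppose that $|T|=s<\ell$. By maximality, every rival in $S$ of an item of $T$ has its key in $\kappa(T)$. In particular $s\ge K$. For each $\mu$, form a graph on $\kappa(T)$ by joining $\kappa(e)$ to $\kappa(f)$ whenever $e\in T$ and $f\in S$ are $\mu$-rivals. Every component has at least $K$ vertices, so a spanning forest has at least $s-s/K$ edges. Each of its edges gives an equation
\[
g_\mu(\kappa(e))-g_\mu(\kappa(f))=\omega(f)-\omega(e).
\]
The two forests together give at least $2s-2s/K$ independent equations. Any given system of this kind holds with probability at most $8^sq^{-2s+2s/K}$.

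Given $T$ and $\mu$, there are at most $s^2\log n\le\ell^3$ possible equations, so there are at most $\ell^{6s}$ possible systems. There are at most $n^2q^s$ choices of $T$. So this case has probability at most
\[
\sum_{s\ge K}n^2\bigl(8\ell^6q^{-1+2/K}\bigr)^s\le\sum_{s\ge K}n^2q^{-s/2}\le n^{-11},
\]
since $q\ge n^{1/8}$ and $K$ is large.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{degenerate}]
Each nonempty graph $H(\Lambda,A,B)$ is determined by one of its vertices and the level of $\Lambda$, so there are at most $kn^2$ of them. Condition on the embedding at levels below $i$, and fix $H=H(\Lambda,A,B)$. It suffices to show that $H$ is $K$-degenerate with probability at least $1-n^{-10}$.

Write $q=q_i$ and $m=m_i$. We call the vertices of $H$ \emph{pairs}, and keep the word \emph{vertex} for the elements of $\Lambda\cap(A\cup B)$. There are at most $m$ vertices, all in different columns. By \eqref{spread}, any $z$ of them have prescribed $i$-points with probability at most $(4/q^2)^z$.

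\emph{Three rules.} Let $ab$ and $a'b'$ be adjacent pairs, and suppose that the four bits in \eqref{alt} are known.
\begin{enumerate}
\item[(R1)] The points of $a$ and $b$, together with $a_1'$ and $b_1'$, determine the points of $a'$ and $b'$.
\item[(R2)] Any three of the four points determine the fourth.
\item[(R3)] Let $a''b''$ be another neighbor of $ab$, disjoint from $a'b'$, whose bits are also known. Then $a_1$ and the points of $a',b',a'',b''$ determine the points of $a$ and $b$.
\end{enumerate}
Rule (R1) is immediate from \eqref{sum} and \eqref{diff}. For (R2), by symmetry let the unknown point be that of $b'$. The coefficient of $b_1'$ in \eqref{sum} is $a_1-a_1'-(\mu-\mu')$, which is nonzero by the choice of $U_i$. So \eqref{sum} gives $b_1'$, and then \eqref{diff} gives $b_2'$. For (R3), subtract the two instances of \eqref{sum}. The unknown $a_2$ cancels. The coefficient of $b_1$ differs from $a_1''-a_1'$ by an element of $\{0,\pm1,\pm2\}$, so it is nonzero. This gives $b_1$, and then \eqref{sum} and \eqref{diff} give $a_2$ and $b_2$.

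\emph{No large trees.} Consider trees in $H$ on $\ell$ mutually disjoint pairs. There are at most $4^\ell$ shapes, $m^{2\ell}$ choices of the pairs, and $16^\ell$ choices of the bits. For each choice, (R1) leaves at most $q^{2\ell+2}$ possibilities for the $2\ell$ points. So such a tree exists with probability at most
\[
(64m^2)^\ell q^{2\ell+2}(4/q^2)^{2\ell}=q^2\bigl(1024m^2/q^2\bigr)^\ell\le n^{-18}.
\]

\emph{No compressible sets.} Call a set $Z$ of $z$ vertices \emph{compressible} if its points can be computed from a list of at most $0.9z$ field elements in at most $z$ steps. A step either reads one point from the list, at a cost of two elements, or applies (R1), (R2) or (R3) to vertices of $Z$, at a cost of two, zero or one elements respectively.

A step is specified by its kind, at most six vertices of $Z$, and at most eight bits. So there are at most $(2^{11}z^6)^z$ sequences of steps, and each has at most $q^{0.9z}$ possible outputs. For $z\le3\ell$, the probability that some set of size $z$ is compressible is therefore at most
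\[
m^z(2^{11}z^6)^zq^{0.9z}(4/q^2)^z\le q^{-z/20}.
\]
Since $K$ is large, with probability at least $1-n^{-11}$ no set of size between $K/16$ and $3\ell$ is compressible.

\emph{Degeneracy.} Assume that there is no such tree and no such compressible set. Suppose that $H$ has a subgraph $S$ of minimum degree greater than $K$. Let $T$ be a maximal set of mutually disjoint pairs that is connected in $S$. Then $s=|T|<\ell$. Let $W$ be the set of the $2s$ vertices in these pairs. By maximality, every neighbor in $S$ of a member of $T$ has a vertex in $W$.

By (R2), a vertex lies in at most $16$ neighbors of any given pair. Hence $s\ge K/32$, and each member of $T$ has at least $K/32$ mutually disjoint neighbors in $S$. Let $X$ be the set of vertices outside $W$ that lie in a neighbor in $S$ of a member of $T$. By (R2), the point of each vertex of $X$ is determined by three points of $W$.

Suppose first that $|X|\ge s/2$. Let $Z$ consist of $W$ and $\lceil s/2\rceil$ vertices of $X$. Read the points of one member of $T$, apply (R1) along a spanning tree of $T$, and finish with (R2). The cost is $2s+2\le0.9|Z|$, so $Z$ is compressible.

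Suppose instead that $|X|<s/2$, and let $Z=W\cup X$. Mark all of $X$, and mark each vertex of $W$ independently with probability $1/100$. Call a member of $T$ \emph{bad} if it does not have two disjoint neighbors in $S$ whose vertices are all marked. Since $K$ is large, each member is bad with probability at most $1/100$. Now mark both vertices of every bad member as well. For some outcome, at most $s/25$ vertices of $W$ are marked. Read the points of all marked vertices, and recover the remaining members of $T$ by (R3). The cost is at most
\[
2|X|+\frac{2s}{25}+s\le0.9\,(2s+|X|),
\]
so again $Z$ is compressible.

In both cases $K/16\le|Z|\le3\ell$, a contradiction. Hence $H$ is $K$-degenerate.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABKU}
Y. Azar, A. Z. Broder, A. R. Karlin, and E. Upfal, Balanced allocations, \emph{SIAM J. Comput.} 29 (1999), 180--200.

\bibitem{BCDP}
P. Bennett, R. Cushman, A. Dudek, and P. Pra{\l}at, The Erd\H{o}s--Gy\'arf\'as function $f(n,4,5)=\frac56n+o(n)$ -- so Gy\'arf\'as was right, arXiv:2207.02920.

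\bibitem{BDLP}
P. Bennett, M. Delcourt, L. Li, and L. Postle, On generalized Ramsey numbers in the non-integral regime, \emph{Electron. J. Combin.} 33 (2026), P2.18.

\bibitem{Cam}
A. Cameron, An explicit edge-coloring of $K_n$ with six colors on every $K_5$, arXiv:1704.01156.

\bibitem{CH1}
A. Cameron and E. Heath, A $(5,5)$-colouring of $K_n$ with few colours, \emph{Combin. Probab. Comput.} 27 (2018), 892--912.

\bibitem{CH2}
A. Cameron and E. Heath, New upper bounds for the Erd\H{o}s--Gy\'arf\'as problem on generalized Ramsey numbers, \emph{Combin. Probab. Comput.} 32 (2023), 349--362.

\bibitem{CFLS}
D. Conlon, J. Fox, C. Lee, and B. Sudakov, The Erd\H{o}s--Gy\'arf\'as problem on generalized Ramsey numbers, \emph{Proc. Lond. Math. Soc.} 110 (2015), 1--18.

\bibitem{EG}
P. Erd\H{o}s and A. Gy\'arf\'as, A variant of the classical Ramsey problem, \emph{Combinatorica} 17 (1997), 459--467.

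\bibitem{Mub}
D. Mubayi, An explicit construction for a Ramsey problem, \emph{Combinatorica} 24 (2004), 313--324.

\bibitem{PR}
R. Pagh and F. F. Rodler, Cuckoo hashing, \emph{J. Algorithms} 51 (2004), 122--144.

\end{thebibliography}

\end{document}
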